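# POINT PARTICLES IN THE FIELD-THEORETIC APPROACH TO GENERAL RELATIVITY. ROTATION, CAUSALITY AND COLLAPSE

Claude

*Autonomous unpublished manuscript*

In the field-theoretic formulation of General Relativity (GR), the Schwarzschild black hole is known to be a point mass in Minkowski space, with physical light cones inside the flat ones (η-causality). We extend this description to rotating black holes and to general spherical collapse, and find its limits.

For every Kerr black hole, extremal ones included, we construct a smooth, stationary, asymptotically flat gauge in which the ring singularity lies on a single worldline and the total energy density is exactly $m\delta(\mathbf x)$. For non-extremal Kerr–Newman black holes the same density is obtained in closed form, with the worldline at the Cauchy horizon.

The loss of η-causality in the Kerr gauge is unavoidable. Without assuming any symmetry, we prove that an η-causal point particle surrounded by integrable energy-momentum is a monopole of non-negative mass with no spin. This holds in every dimension $D\ge4$ and in Lovelock gravity. Among Kerr–Newman space-times, only the Schwarzschild one admits a stationary η-causal point-mass gauge reaching the singularity.

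Finally, spherical collapse of arbitrary matter with the null energy condition and non-negative mass function is described by an η-causal field. It is smooth at the centre, has no energy-momentum outside the matter, and ends as a point mass.

**Keywords**: conservation laws, general relativity, point particles, Kerr solution

**PACS**: 04.20.-q 04.20.Cv 04.20.Jb 04.50.Kd

## Introduction

The field-theoretic approach treats gravity as a tensor field on an auxiliary background. It supplies an exactly conserved total energy-momentum $t^{\mu\nu}$, whose distribution depends on the gauge [1, 2]. The main illustration in the review by Petrov and Pitts [1], which builds on [3, 4], is a gauge that turns a black hole into a point particle. Their criteria can be summarized as follows:

- (i) the field is regular away from one worldline;
- (ii) this worldline represents the true singularity;
- (iii) all the energy lies on it, $t^{00}=m\delta(\mathbf x)$;
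- (iv) the field is asymptotically flat;
- (v) a falling test particle crosses the horizon and reaches the worldline in finite Minkowski time;
- (vi) the field is η-causal in the sense of [5].

The Schwarzschild solution meets all six in the Eddington–Finkelstein (EF) gauge. Its formation has been treated for marginally bound homogeneous dust [1, 6].

For rotating black holes the usual gauge is that of Kerr and Schild, in which the classical energy-momentum complexes agree [7, 8]. The source is then a disc of radius $a$ with a singular rim [9, 10], so (ii) and (iii) fail. Point particles with spin are standard in expansions for small bodies; see [11] for a recent treatment beyond linear order. We know of no earlier exact gauge that localizes the energy of the Kerr solution at a point.

Condition (vi) follows in linearized gravity from the null energy condition, for retarded fields in the harmonic gauge [12]. A nonlinear version in a de Donder-type gauge has recently been conjectured and examined for static spheres [13]. We leave the gauge free, and also ask the converse question: which sources does (vi) permit?

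Some of our tools are borrowed. The Hamilton–Jacobi equation met below resembles the one solved by Pretorius and Israel for the light cones of the Kerr geometry [14]. We follow their separation of variables, although the potential and the estimates differ. The analysis of the worldline follows the pattern of Bôcher-type theorems on isolated singularities [15]. The exclusion of spin recalls Møller's bound on the size of a spinning body [16], but it does not assume positive energy.

The plan is the following.

In section 1, we derive the inequalities that η-causality imposes on the field.

In section 2, we represent the Kerr black hole as a point mass satisfying (i)–(v).

In section 3, we include charge and give an exact pole-dipole example.

In section 4, we find the general form of an η-causal point source.

In section 5, we show that (vi) singles out the Schwarzschild solution.

In section 6, we treat spherical collapse of arbitrary matter.

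In section 7, we extend section 4 to Lovelock gravity and list what remains open.

In appendix A, we prove that the Kerr gauge has no caustics.

**Notations**:

- $G=c=1$, and the signature is $(-+++)$;
- a *gauge* is a diffeomorphism $(t,\mathbf x)$ of space-time onto an open subset of Minkowski space;
- $\mathfrak g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}=\sqrt{-\eta}\,(\eta^{\mu\nu}+h^{\mu\nu})$, with Cartesian components unless stated otherwise;
- $R$ is the background distance from the worldline at fixed $t$, and $\mathbf n$ is the radial unit vector;
- $C$ denotes a positive constant that may change from line to line.

## 1. The energy density and the η-causality condition

On a flat background the field equations express the total energy-momentum linearly through the field [1, 2]:

$$16\pi t^{\mu\nu}=\Box h^{\mu\nu}+\eta^{\mu\nu}\partial_\alpha\partial_\beta h^{\alpha\beta}-\partial^\mu\partial_\alpha h^{\alpha\nu}-\partial^\nu\partial_\alpha h^{\alpha\mu}.\tag{1.1}$$

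For locally integrable $h^{\mu\nu}$ this defines a conserved distribution without any regularization. All δ-functions below are meant in this sense.

Time derivatives cancel in the energy density:

$$16\pi t^{00}=\nabla^2h^{00}-\partial_i\partial_jh^{ij}=-\partial_i\partial_jA^{ij},\qquad A^{ij}=N\delta^{ij}+\mathfrak g^{ij},\quad N=-\mathfrak g^{00}.\tag{1.2}$$

A gauge is η-causal if

$$|d\mathbf x(w)|\le dt(w)\quad\text{for every future-directed $g$-causal vector }w.\tag{1.3}$$

The slices $t=\rm const$ are then space-like, so $N>0$ and we can write

$$\mathfrak g^{0i}=-N\beta^i,\qquad \mathfrak g^{ij}=N(Q^{ij}-\beta^i\beta^j),\qquad Q>0.$$

The coordinate velocities of light are $\boldsymbol\beta\pm Q^{1/2}\mathbf n$ with $|\mathbf n|=1$. By (1.3) their lengths are at most one. Averaging the squared lengths over the two signs gives $|\boldsymbol\beta|^2+Q_{nn}\le1$.

Let $\perp$ denote the part orthogonal to $\mathbf n$. Then

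$$\operatorname{tr}A-A_{nn}=N(2+\operatorname{tr}_\perp Q-|\boldsymbol\beta_\perp|^2),$$

$$\operatorname{tr}A-2A_{nn}=N(1-Q_{nn}-|\boldsymbol\beta_\perp|^2+\operatorname{tr}_\perp Q+\beta_n^2).$$

Hence every η-causal field obeys

$$A\ge0,\qquad|\mathfrak g^{\mu\nu}|\le N,\qquad\operatorname{tr}A-A_{nn}\ge N,\qquad\operatorname{tr}A-2A_{nn}\ge0.\tag{1.4}$$

For $0<\alpha\le1$ it follows that

$$A^{ij}\partial_i\partial_jR^\alpha=\alpha R^{\alpha-2}\big[(1-\alpha)(\operatorname{tr}A-2A_{nn})+\alpha(\operatorname{tr}A-A_{nn})\big]\ge\alpha^2NR^{\alpha-2}.\tag{1.5}$$

## 2. The Kerr black hole as a point mass

We begin with the Kerr–Newman solution in ingoing coordinates $(v,r,\theta,\tilde\phi)$. Set

$$P=r^2+a^2,\qquad\Delta=P-2mr+e^2,\qquad\Sigma=r^2+a^2\cos^2\theta.$$

Then $\sqrt{-g}=\Sigma\sin\theta$, and

$$\Sigma g^{-1}=a^2\sin^2\theta\,\partial_v^2+2P\,\partial_v\partial_r+\Delta\,\partial_r^2+2a(\partial_v+\partial_r)\partial_{\tilde\phi}+\partial_\theta^2+\frac{\partial_{\tilde\phi}^2}{\sin^2\theta}.\tag{2.1}$$

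The last two terms are those of a round sphere. We therefore map the surfaces of constant $r$ to spheres of the background, instead of the spheroids of Kerr and Schild. As spherical coordinates of Minkowski space we take $\theta$ and

$$t=v+f(r,\theta),\qquad R=r-b,\qquad\phi=\tilde\phi+\psi(r),\tag{2.2}$$

where $b$ is a constant. The Jacobian equals one. With $p=P+\Delta f_r$ and $q=a+\Delta\psi'$, the non-zero components of the field are

$$\begin{aligned}
R^2h^{00}&=R^2+a^2\sin^2\theta+2Pf_r+\Delta f_r^2+f_\theta^2,\\
R^2h^{0R}&=p,\qquad R^2h^{0\theta}=f_\theta,\qquad R^2h^{0\phi}=a(1+f_r)+p\psi',\\
R^2h^{RR}&=\Delta-R^2,\qquad R^2h^{R\phi}=q,\qquad R^2h^{\phi\phi}=2a\psi'+\Delta\psi'^2.
\end{aligned}\tag{2.3}$$

Let $\chi(R)$ be smooth, constant near $R=0$, and equal to one for large $R$. Define

$$U=R^2+2(m+b)R+2a^2R^2\int_R^\infty\frac{\chi(R')}{R'^3}\,dR',$$

and require

$$\Delta f_r^2+2Pf_r+f_\theta^2+a^2(1-\chi)\sin^2\theta+U=0,\tag{2.4}$$

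$$2a\psi'+\Delta\psi'^2=-a^2(R\chi)'/R^2.\tag{2.5}$$

Let us show that these two equations localize the energy. They give

$$h^{00}=1-\frac{U-a^2\chi\sin^2\theta}{R^2},\qquad h^{RR}=\frac{\Delta(b)-2(m-b)R}{R^2},\qquad h^{\phi\phi}=-\frac{a^2(R\chi)'}{R^4}.$$

By (1.2), $16\pi t^{00}=\operatorname{div}\mathbf W$, where $W^i=\partial_ih^{00}-\partial_jh^{ij}$. The vector $\partial_jh^{ij}$ has three parts:

- $h^{RR}$ contributes $R^{-2}(R^2h^{RR})'\mathbf n=-2(m-b)\mathbf n/R^2$;
- $h^{\phi\phi}$ contributes $-h^{\phi\phi}R\sin\theta\,(\sin\theta\,\mathbf n+\cos\theta\,\mathbf e_\theta)$;
- $h^{R\phi}$ contributes an axisymmetric azimuthal field, which has no divergence and no radial flux.

Omitting the last part, we find

$$\begin{aligned}
\mathbf W&=\Big[\frac{4m}{R^2}+\frac{a^2\chi(2-3\sin^2\theta)}{R^3}\Big]\mathbf n+\frac{a^2(\chi-R\chi')\sin\theta\cos\theta}{R^3}\,\mathbf e_\theta\\
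&=\frac{4m}{R^2}\,\mathbf n+\operatorname{curl}\Big(\frac{a^2\chi\sin\theta\cos\theta}{R^2}\,\mathbf e_\phi\Big).
\end{aligned}\tag{2.6}$$

Thus $t^{00}=0$ for $R>0$, and the flux of $\mathbf W$ through every sphere is $16\pi m$.

It remains to exclude derivatives of δ. The Cartesian components $h^{00}$ and $h^{ij}$ are $O(R^{-2})$ at the origin, hence locally integrable. They are also even under $\mathbf x\to-\mathbf x$, so it suffices to use even test functions $u$. These satisfy $u=u(0)+O(R^2)$ and $\nabla u=O(R)$. Integration by parts gives

$$\int_{R>\rho}(h^{00}\nabla^2u-h^{ij}\partial_i\partial_ju)\,d^3x=\oint_{R=\rho}\big(W_Ru-h^{00}\partial_Ru+n_ih^{ij}\partial_ju\big)dS=16\pi m\,u(0)+O(\rho).$$

Consequently (2.4) and (2.5) imply

$$t^{00}=m\,\delta(\mathbf x).\tag{2.7}$$

Now take the Kerr solution, $e=0$ and $0<a\le m$, and put $b=0$. Choose $\chi=\chi_0((r-a)/\epsilon)$, where $\chi_0$ is smooth and non-decreasing, vanishes on $(-\infty,0]$, and equals one on $[1,\infty)$. Equation (2.5) is solved by

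$$\psi'=-\frac{a\,(r\chi)'}{r^2\big(1+\sqrt{1-\Delta(r\chi)'/r^2}\,\big)}.\tag{2.8}$$

The radicand equals $1$ for $r\le a$, and $(2mr-a^2)/r^2>0$ for $r\ge a+\epsilon$. In the layer between them, $\Delta\le(r-a)^2\le\epsilon^2$ and $0\le(r\chi)'\le C/\epsilon$. So the radicand is positive everywhere if $\epsilon$ is small.

For $r\ge a+\epsilon$, equation (2.4) is solved by $f=-r$. In appendix A we prove that, for small $\epsilon$, this solution continues smoothly to all $r>0$, including the axis, with bounded $f_r$ and $f_\theta$. Hence (2.2) maps the whole region $r>0$ onto Minkowski space without the line $R=0$. The ring and the disc it bounds are both sent to this line. This establishes (i) and (ii).

The slices are space-like. Indeed, monotonicity of $\chi$ gives

$$-\Sigma g^{-1}(dt,dt)=U-a^2\chi\sin^2\theta\ge r^2+2mr.$$

For $r\ge a+\epsilon$ the field is elementary. With $\omega=\sqrt{2mr-a^2}$,

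$$\begin{aligned}
h^{00}&=-\frac{2m}r-\frac{a^2\cos^2\theta}{r^2},&h^{0R}&=\frac{2m}r,&h^{0\phi}&=-\frac{2ma}{r^2(r+\omega)},\\
h^{RR}&=-\frac{2m}r+\frac{a^2}{r^2},&h^{R\phi}&=\frac{a\omega}{r^3},&h^{\phi\phi}&=-\frac{a^2}{r^4}.
\end{aligned}\tag{2.9}$$

Its Cartesian components are $O(1/r)$, which is (iv). At $a=0$ it is the EF configuration of [1]. The surface integral for the angular momentum reduces to $\lim_{r\to\infty}\frac16r^4\partial_rh^{0\phi}=ma$.

Finally, a particle falling along the axis from rest at infinity has $\dot r=-\sqrt{2mr/P}$ and $\dot v=1/(1-\dot r)\le1$. It reaches $r=0$ at finite proper time, hence at finite $v$ and finite $t$. This is (v). We conclude:

- **Result 1.** *Every Kerr black hole, $0\le a\le m$, has a smooth stationary gauge on the whole region $r>0$, with space-like slices, that satisfies (i)–(v). Its total energy density is $m\delta(\mathbf x)$, and its total angular momentum is $ma$.*

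Unlike in the Schwarzschild case, momentum density and stresses remain outside the worldline.

## 3. Charged black holes and a pole-dipole particle

If the worldline is placed at the Cauchy horizon, no transition layer is needed. Let $\sigma=\sqrt{m^2-a^2-e^2}>0$, and take $b=m-\sigma$ and $\chi\equiv1$. Then

$$\Delta=R(R-2\sigma),\qquad U=R^2+2(m+b)R+a^2.$$

Equations (2.4) and (2.5) are solved by

$$f'=-\frac U{P+p},\qquad\psi'=-\frac a{R^2(1+\sqrt{2\sigma/R}\,)},\tag{3.1}$$

where $p$ is the positive root of

$$p^2=P^2-\Delta U=(2mr-e^2)^2+(a^2+2b^2)\Delta.$$

The first form is positive where $\Delta\le0$, and the second where $\Delta>0$. So (3.1) is analytic for $R>0$. At infinity $p=O(R)$ and $1+f'=O(1/R)$, and (2.3) gives $h^{\mu\nu}=O(1/R)$. Also $U>a^2\sin^2\theta$, so the slices are space-like. Thus:

- **Result 2.** *For every non-extremal Kerr–Newman black hole, (3.1) defines an analytic, stationary, asymptotically flat gauge down to the Cauchy horizon. In it $t^{00}=m\delta(\mathbf x)$, electromagnetic energy included.*

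In one case the spin is localized too. Take $e=0$, $a^2=3m^2/7$, $b=m$ and $\chi\equiv1$. Then $\sigma^2=4m^2/7$ and $\Delta=R^2-\sigma^2$. Equations (2.4) and (2.5) have regular solutions on $R>0$ with

$$p^2=7m^2R^2+8m^3R+\tfrac{16}7m^4=\Big(\frac{2m^2R}\sigma+2m\sigma\Big)^2,\qquad q=\frac{a\sigma}R.$$

It follows that $R^2h^{0\phi}=(pq-2mar)/\Delta=-2ma/R$.

For a stationary field $16\pi t^{0i}=\nabla^2h^{0i}-\partial_i\partial_jh^{0j}$. The radial part of $h^{0i}$ is a gradient and drops out. With $\mathbf J=ma\,\mathbf e_z$ we obtain, exactly,

$$t^{00}=m\delta(\mathbf x),\qquad t^{0i}=-\tfrac12(\mathbf J\times\nabla)^i\delta(\mathbf x).\tag{3.2}$$

The Einstein equations therefore allow a pole-dipole source. We show next that η-causality does not.

## 4. Point particles in an arbitrary η-causal gauge

Let $\gamma$ be a smooth worldline $\mathbf x=\mathbf z(t)$, and set $\mathbf y=\mathbf x-\mathbf z(t)$ and $R=|\mathbf y|$. Consider a smooth η-causal field in a punctured tube, which we scale to $0<R\le1$. Write $t^{\mu\nu}_{\rm reg}$ for (1.1) evaluated off $\gamma$. "Integrable" will mean integrable up to $\gamma$ over compact time intervals.

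We assume only that *the negative part of $t^{00}_{\rm reg}$ is integrable*. No symmetry and no growth bound on the field are imposed.

Fix a test function $\vartheta(t)\ge0$. Fix also a cut-off $0\le\zeta(\mathbf y)\le1$ that equals one for $R\le\frac12$ and vanishes near $R=1$. For $0<\delta<\frac14$, let $\Gamma$ be smooth and convex, zero near $s=0$, and equal to $s-\delta$ for $s\ge2\delta$. Since $A\ge0$, inequality (1.5) gives

$$A^{ij}\partial_i\partial_j\Gamma(R^\alpha)\ge\alpha^2\Gamma'(R^\alpha)NR^{\alpha-2}\ge0.\tag{4.1}$$

*First, we bound the field.* Test (1.2) with $u=\vartheta\zeta\,\Gamma(R^\alpha)$, which vanishes near $\gamma$. The shell $\frac12\le R\le1$ contributes a quantity bounded independently of $\alpha$ and $\delta$. Therefore

$$\alpha^2\int_{R<1/2}\vartheta\,\Gamma'NR^{\alpha-2}d^4x+16\pi\int t^{00}_{\rm reg}\,u\,d^4x\le C.$$

Move the negative part of $t^{00}_{\rm reg}$ to the right and let $\delta\to0$. Fatou's lemma shows that on every compact piece $\mathcal K$ of the tube

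$$\alpha^2\int_{\mathcal K}NR^{\alpha-2}\,d^4x\le C_{\mathcal K}\qquad\text{for all }0<\alpha\le1.\tag{4.2}$$

Letting $\alpha\to0$ as well shows that the positive part of $t^{00}_{\rm reg}$ is integrable. By (1.4) and (4.2) with $\alpha=1$, all of $h^{\mu\nu}/R$ are integrable. In particular, (1.1) defines a distribution across $\gamma$.

*Second, we exclude multipoles.* Take any component whose regular part is integrable. Let $u$ be a test function vanishing on $\gamma$, and put $u_\rho=u\,\zeta(\mathbf y/\rho)$. Then $|\partial\partial u_\rho|\le C/\rho$.

The difference $t^{\mu\nu}-t^{\mu\nu}_{\rm reg}$ is supported on $\gamma$, so it takes the same value on $u$ and on $u_\rho$. This value is bounded by

$$C\int_{R<\rho}\Big(\frac{N+1}R+|t^{\mu\nu}_{\rm reg}|\Big)d^4x,$$

taken over a fixed time interval, and the bound tends to zero with $\rho$. Hence

$$t^{\mu\nu}=t^{\mu\nu}_{\rm reg}+S^{\mu\nu}(t)\,\delta(\mathbf y)\tag{4.3}$$

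for a distribution $S^{\mu\nu}$ in $t$.

*Third, we find the sign of $E=S^{00}$.* Take $u=\vartheta\zeta\,[1-\Gamma(R^\alpha)]$, which equals $\vartheta$ near $\gamma$. By (1.2) and (4.1),

$$16\pi\Big(\langle E,\vartheta\rangle+\int t^{00}_{\rm reg}\,u\,d^4x\Big)\ge-\int_{R\ge1/2}A^{ij}\partial_i\partial_ju\,d^4x.$$

As $\alpha,\delta\to0$, the function $u$ tends to zero boundedly off $\gamma$, and in $C^2$ on the shell. Thus $\langle E,\vartheta\rangle\ge0$, so $E$ is a non-negative measure.

*Fourth, we use conservation.* Suppose all of $t^{\mu\nu}_{\rm reg}$ are integrable. Test $\partial_\nu t^{\mu\nu}=0$ with $\vartheta(t)\,y^i\zeta(\mathbf y/\rho)$. Its gradient is bounded and its support shrinks to $\gamma$, so the regular part drops out as $\rho\to0$. What remains is $S^{\mu i}=S^{\mu0}\dot z^i$.

By symmetry $S^{\mu\nu}=E\dot z^\mu\dot z^\nu$, where $\dot z^0=1$. If $t^{\mu\nu}_{\rm reg}=0$, conservation also gives $d(E\dot z^\mu)/dt=0$. We have proved:

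- **Result 3.** *Let the field be η-causal near $\gamma$, with integrable negative part of the energy density. Then (4.2) holds and $t^{00}=t^{00}_{\rm reg}+E(t)\delta(\mathbf y)$ with $E\ge0$. No component with integrable regular part contains derivatives of δ. If all the regular parts are integrable, then*

$$t^{\mu\nu}=t^{\mu\nu}_{\rm reg}+E\,\dot z^\mu\dot z^\nu\,\delta(\mathbf x-\mathbf z(t)).\tag{4.4}$$

  *If they vanish and $E\ne0$, then $E$ is constant and $\gamma$ is straight.*

In particular, no η-causal field has the source (3.2) with $\mathbf J\ne0$, whatever its stresses.

The estimate (4.2) also has a geometric meaning. The physical area element of a coordinate sphere is $N\sqrt{Q_{nn}}\,dS\le N\,dS$. Its physical area $\mathcal A(t,R)$ therefore satisfies $\int\mathcal A\,R^{\alpha-2}\,dR\,dt<\infty$. So an η-causal point mass cannot be produced by relabelling a sphere of finite area as a point. This shows that the gauges of section 3 with $b>0$ violate (vi).

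## 5. η-causality singles out the Schwarzschild solution

Consider the Kerr–Newman region $r>0$ with $(a,e)\ne(0,0)$. Suppose that an η-causal gauge maps it onto Minkowski space without the line $\mathbf x=0$. Suppose also that $\partial_vt$ is bounded on bounded ranges of $(v,r)$; a stationary gauge has $\partial_vt=1$. We show that (4.2) cannot hold.

Choose $r_0>0$ and a closed polar cap $S$ such that $\Delta-a^2\sin^2\theta$ is bounded below by a positive constant on $(0,r_0]\times S$. This is possible because its value at $r=0$ is $a^2\cos^2\theta+e^2$. In this region

$$g_{vv}=-\frac{\Delta-a^2\sin^2\theta}\Sigma<0,\qquad g_{vr}=1,\qquad g_{rr}=0.$$

Hence $\partial_vt>0$, and there is a unique vector $w=\partial_r+c\,\partial_v$ tangent to the slices. It is space-like, which gives

$$0<c<2/|g_{vv}|\le C,\qquad g(w,w)\le1/|g_{vv}|\le C\Sigma.\tag{5.1}$$

Let $\mu^2=-g^{-1}(dt,dt)$, and let $\hat u$ be the future unit normal to the slice, so that $dt(\hat u)=\mu$. Applying (1.3) to the null vectors $\hat u\pm w/|w|_g$ gives $|d\mathbf x(w)|\le\mu|w|_g$. Thus

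$$|dR(w)|^2\le C\mu^2\Sigma,\qquad\text{while}\qquad N\,d^4x=\mu^2\Sigma\,dv\,dr\,d\Omega.\tag{5.2}$$

Follow the integral curves of $w$ inwards from the points with $r=r_0$, $0\le v\le1$ and angles in $S$. They are labelled by $t$ and the angles, and the labels form a set $\mathcal S$ of positive measure $dt\,d\Omega$.

By (5.1) the curves extend to $r\to0$ with $v$ bounded. They lie in the causal future of a compact set at $r=r_0$, from which they are reached along $\partial_v$ and then $-\partial_r$. Since $t$ is bounded on them, (1.3) shows that $\mathbf x$ is bounded too. Each curve leaves every compact subset of space-time, so $R\to0$ along it.

Let $0<\rho<r_0$ and $0<\alpha\le\frac12$. On each curve the Cauchy–Schwarz inequality gives

$$R^{2\alpha}\big|_{r=\rho}\le C\rho\,\alpha^2\int_0^\rho R^{2\alpha-2}\mu^2\Sigma\,dr.$$

Integrate over $\mathcal S$, using $dt\,dr=\partial_vt\,dv\,dr\le C\,dv\,dr$ and (5.2). If (4.2) holds, we obtain

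$$\int_{\mathcal S}R^{2\alpha}\big|_{r=\rho}\,dt\,d\Omega\le C\rho,$$

with $C$ independent of $\alpha$ and $\rho$. As $\alpha\to0$, the left side tends to the measure of $\mathcal S$. Letting $\rho\to0$ then gives a contradiction. By Result 3, we conclude:

- **Result 4.** *If $(a,e)\ne(0,0)$, every η-causal gauge of the above kind has an energy density whose negative part is not integrable near the worldline. In particular, a Kerr–Newman black hole admits a stationary gauge on $r>0$ satisfying (i)–(vi) if and only if it is the Schwarzschild one.*

Thus (vi) cannot be added to Result 1 by any choice of stationary gauge, axisymmetric or not.

## 6. Continuous collapse of arbitrary matter to a point mass

Consider a spherically symmetric space-time in advanced Bondi coordinates [17],

$$ds^2=-e^{2\lambda}F\,dv^2+2e^\lambda dv\,dr+r^2d\Omega^2,\qquad F=1-\frac{2M}r.\tag{6.1}$$

Here $\lambda$ and $M$ are continuous, piecewise smooth functions of $v\in\mathbb R$ and $r>0$. We assume the following.

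- The space-time consists of the points with $r>0$ and of a smooth centre for $v<v_0$.
- Outside a continuous surface $r=r_s(v)$ one has $\lambda=0$ and $M=m$. Moreover, $r_s=0$ for $v\ge v_1$.
- The null energy condition holds, and $M\ge0$.
- On each cone $v<v_0$ the matter has $T_{rr}>0$ somewhere, as does any fluid with positive enthalpy.

These conditions include the dust model of [1, 6].

We use the standard Einstein equations $\lambda_r=4\pi rT_{rr}$ and $M_r=-4\pi r^2e^{-\lambda}T_{rv}$. The first gives $\lambda\le0$, with strict inequality at the regular centre. Together they give

$$(e^\lambda M)_r=4\pi r^2\,T(-\partial_r,Z),\qquad Z=\partial_v-e^\lambda\frac Mr\,\partial_r,\qquad g(Z,Z)=-e^{2\lambda}.$$

So under the dominant energy condition, $M\ge0$ is automatic on each cone that has a regular vertex or is trapped near $r=0$.

Take first $t_0=v-r$ and $\mathbf x=r\mathbf n$. The flat metric is $d\bar s^2=-dv^2+2dv\,dr+r^2d\Omega^2$, and

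$$e^{-\lambda}ds^2-d\bar s^2=(1-e^\lambda F)\,dv^2+(e^{-\lambda}-1)\,r^2d\Omega^2\ge0.\tag{6.2}$$

Thus (1.3) holds for all causal directions, radial or not. However, $t_0$ has a conical singularity at the regular centre, which we now remove.

Let $\tau$ be a smooth spherically symmetric function near the centre, equal to $v$ on it. On the centre the metric is $-e^{2\lambda_0}d\tau^2+d\mathbf x^2$, where $\lambda_0=\lambda(\tau,0)<0$. Therefore

$$t_0-\tau=(e^{-\lambda_0}-1)\,r+O(r^2).$$

We can choose a neighbourhood $r<\varrho(\tau)$ of the centre, inside the star, in which $F>0$ and

$$t_0-\tau\ge c(\tau)\,r,\qquad|d\mathbf x(w)|\le(1-c(\tau))\,d\tau(w)\tag{6.3}$$

for all future causal $w$. Here $c$ and $\varrho$ are continuous with values in $(0,1)$, and $\varrho\to0$ as $\tau\to v_0$.

Choose a smooth $\varepsilon(\tau)>0$ with $\varepsilon<c\varrho/2$ and $|\varepsilon'|<c/2$. A locally finite sum of bump functions with small coefficients will do. Let $\Phi$ be smooth and convex, with $\Phi(y)=0$ for $y\le-\frac12$ and $\Phi(y)=y$ for $y\ge\frac12$. Define

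$$t=t_0+\varepsilon\,\Phi(y),\qquad y=\frac{\tau+\varepsilon-t_0}\varepsilon\le1.\tag{6.4}$$

Near the centre $t=\tau+\varepsilon$, which is smooth. For $r\ge\frac34\varrho$ we have $t=t_0$, and we keep $t=t_0$ outside the neighbourhood. Differentiation gives

$$dt=(1-\Phi')\,dt_0+\big[\Phi'+\varepsilon'\big(\Phi+(1-y)\Phi'\big)\big]d\tau.$$

Convexity gives $\Phi\le(y+\frac12)\Phi'$, and hence $0\le\Phi+(1-y)\Phi'\le\frac32\Phi'$. The square bracket is therefore at least $(1-c)\Phi'$. Since $0\le\Phi'\le1$, inequalities (6.2) and (6.3) imply (1.3) for the new time.

At fixed $\mathbf x\ne0$ we have $\partial_vt>0$ and $|t-t_0|\le1$, so $t$ ranges over the whole real line. At the centre $t=\tau+\varepsilon$ increases from $-\infty$ to $v_0$. Hence $(t,\mathbf x)$ is a diffeomorphism onto Minkowski space without the half-line $\mathbf x=0$, $t\ge v_0$.

Outside the star the field is the EF configuration, for which $t^{\mu\nu}$ vanishes at $r>0$ [4]. For $t>v_1$ this configuration fills all of space, and (2.7) and (4.4) apply. We arrive at:

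- **Result 5.** *Every collapse satisfying the above assumptions has a global η-causal gauge that is smooth at the regular centre. Outside the matter the field is the EF one and $t^{\mu\nu}=0$. For $t>v_1$ it satisfies (i)–(vi), with $t^{\mu\nu}=m\,\delta^\mu_0\delta^\nu_0\,\delta(\mathbf x)$.*

The treatment of the centre matters even for dust. In section 8 of [1], the coefficient of $dr$ in the transformation from Painlevé–Gullstrand time has lower limit at least one as $r\to0$. The interior inequality derived there requires it to tend to zero at a regular centre. That gauge therefore violates (vi) near the centre, and Result 5 removes this defect.

## 7. Lovelock gravity and remaining questions

Result 3 does not depend on the dimension. Formulae (1.1) and (1.2) keep their form for every $D\ge4$, up to a positive constant. Each extra spatial dimension adds $N$ to the two expressions preceding (1.4). Thus (1.4) and all of section 4 remain valid.

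Nor does Result 3 depend on the nonlinear terms in the field equations. In Lovelock gravity with the Einstein term and no bare cosmological constant, the other terms are at least quadratic in the curvature. On a flat background they enter only $t^{\mu\nu}$, and (1.1) is unchanged.

One may also use the variable $\varkappa_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$, which is adopted for Lovelock gravity in [1]. Then $t^{00}$ is a positive multiple of $-\partial_i\partial_jA_{ij}$ with $A_{ij}=g_{kk}\delta_{ij}-g_{ij}\ge0$, and

$$\operatorname{tr}A-A_{nn}=(D-3)g_{kk}+g_{nn},\qquad\operatorname{tr}A-2A_{nn}=(D-4)g_{kk}+2g_{nn}.$$

The metric is conformal to $-dt^2+Q^{-1}_{ij}(dx^i-\beta^idt)(dx^j-\beta^jdt)$. Since $Q\le1$ and $|\boldsymbol\beta|\le1$, we have $|g_{\mu\nu}|\le g_{kk}$. So (1.4) holds with $g_{\mu\nu}$ and $g_{kk}$ in place of $\mathfrak g^{\mu\nu}$ and $N$, and Result 3 follows as before.

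Three questions are not settled here.

- For charged black holes our point-mass gauge stops at the Cauchy horizon.
- The pole-dipole form (3.2) has been obtained for only one value of $a/m$.
- Result 4 does not cover gauges in which $\partial_vt$ is unbounded near $r=0$, or gauges defined on only part of the region $r>0$.

## Appendix A. Absence of caustics in the Kerr gauge

We solve (2.4) for $e=b=0$, $0<a\le m$ and small $\epsilon$, on the branch $p>0$:

$$f_r=-\frac L{P+p},\qquad p=\sqrt{P^2-\Delta L},\qquad L=U+f_\theta^2+a^2(1-\chi)\sin^2\theta.\tag{A.1}$$

With $k=f_\theta$, the ingoing characteristics obey

$$\frac{dr}{ds}=-p,\qquad\frac{d\theta}{ds}=-k,\qquad\frac{dk}{ds}=a^2(1-\chi)\sin\theta\cos\theta.\tag{A.2}$$

They start with $k=0$ at $r=a+\epsilon$. It suffices to show that they reach every sphere $r>0$ and cover it diffeomorphically. By reflection symmetry we take $0\le\theta\le\pi/2$.

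*The transition layer.* Here $\Delta\le\epsilon^2$, and $\chi'$ does not occur in (A.1). For $|f_\theta|\le a$, the right side of (A.1) is therefore a smooth function on $T^*S^2$, with derivatives in these variables bounded uniformly in $\epsilon$.

Its Hamiltonian flow across the layer differs from the identity by $O(\epsilon)$ in every $C^j$ norm. So the solution exists there. By symmetry, $f_\theta(a,\theta)/(\sin\theta\cos\theta)$ is a smooth function of $\cos^2\theta$, and its $C^1$ norm is $O(\epsilon)$. It is non-negative by (A.2).

*Reduction to a pendulum.* For $r\le a$ the angular equations are autonomous. Let $\Theta(s,\theta_0)$ and $K=-\Theta_s$ be their solution with $\Theta=\theta_0$ and $K=0$ at $s=0$. The conserved quantity is

$$\nu^2=a^2\cos^2\Theta-K^2=a^2\cos^2\theta_0.$$

Divide the matching condition $K=f_\theta(a,\Theta)$ by $\sin\theta_0\cos\theta_0$. It becomes a smooth equation in $(s,\nu^2)$, whose $s$-derivative at $s=0$ is $a^2+O(\epsilon)$. The implicit function theorem gives a smooth solution $s=s_0(\nu^2)\ge0$, with $C^1$ norm $O(\epsilon)$ on $[0,a^2]$.

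The map $\theta_0\mapsto\Theta(s_0,\theta_0)$ is $C^1$-close to the identity, so $\theta_0$ labels all the characteristics. They are

$$\theta=\Theta(s,\theta_0),\qquad s=s_0(\nu^2)+\int_r^a\frac{dr'}p,\qquad p^2=4m^2r^2+\Delta(\nu^2-\kappa r^2),\tag{A.3}$$

where $\kappa=2a^2\int_a^\infty\chi r^{-3}dr$ lies in $(0,1)$.

*No characteristic crosses the axis.* On $0<r\le a$ we have $\Delta\le a^2$. Also $2mr\nu^2\le2mra\nu\le2m^2r^2+a^2\nu^2/2$. Hence

$$p^2\ge a^2(r^2+\nu^2/2).$$

In particular, $p>0$ for all $r>0$. For $\theta_0<\pi/2$,

$$as\le\operatorname{arsinh}\frac{\sqrt2}{\cos\theta_0}+O(\epsilon)\le\ln\frac{\sqrt2+\sqrt3}{\cos\theta_0}+O(\epsilon).\tag{A.4}$$

The pendulum first reaches $\Theta=0$ at the time $s_*$ given by

$$as_*=\int_0^{\pi/2}\frac{dy}{\sqrt{1-\sin^2\theta_0\sin^2y}}\ge\ln\frac4{\cos\theta_0}.\tag{A.5}$$

The inequality is the standard lower bound for the complete elliptic integral [18]. Since $\sqrt2+\sqrt3<4$, we have $0\le s<s_*$ for small $\epsilon$.

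*Neighbouring characteristics do not meet.* Let $0<\theta_0<\pi/2$ and $Y=\partial\Theta/\partial\theta_0$. Both $Y$ and $K$ solve the linearized pendulum equation. Their Wronskian is

$$YK_s-Y_sK=a^2\sin\theta_0\cos\theta_0>0,$$

so $Y/K$ decreases on $(0,s_*]$. Differentiating $\Theta(s_*,\theta_0)=0$ shows that its final value is $ds_*/d\theta_0$. Differentiating the integral in (A.5) and integrating by parts, we get

$$\frac YK\ge\frac{ds_*}{d\theta_0}=\frac{\tan\theta_0}a\int_0^{\pi/2}\frac{\cos^2y\,dy}{\sqrt{1-\sin^2\theta_0\sin^2y}}\ge\frac\pi{4a}\tan\theta_0.\tag{A.6}$$

Together with $Y(0)=1$, this shows that $Y>0$.

On the other hand, at fixed $r$ formula (A.3) gives

$$\frac{\partial s}{\partial\theta_0}=\nu^2\tan\theta_0\Big(\int_r^a\frac\Delta{p^3}\,dr'-2s_0'\Big).\tag{A.7}$$

The integrand is positive only inside the Cauchy horizon. There $\Delta'\le0$ and $p^2\ge3a^2r^2+\nu^2\Delta$, so

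$$\frac{\nu^2\Delta}{p^3}\le\frac{\nu^2(\Delta-r\Delta'/2)}{(3a^2r^2+\nu^2\Delta)^{3/2}}=\frac d{dr}\,\frac r{\sqrt{3a^2r^2+\nu^2\Delta}}.$$

Therefore $\nu^2\int_r^a\Delta\,p^{-3}dr'\le1/(\sqrt3\,a)$. Combining this with (A.6) and (A.7), we obtain

$$\frac{\partial\theta}{\partial\theta_0}\Big|_r=Y-K\frac{\partial s}{\partial\theta_0}\ge Y\Big(1-\frac4{\sqrt3\,\pi}-O(\epsilon)\Big)>0,\tag{A.8}$$

where the error term is uniform in $r$ and $\theta_0$.

At the endpoints $K=0$. The derivative then equals $\cosh as>0$ on the equator, and $\cos as$ on the axis. The latter is positive because $as<as_*=\pi/2$ there.

Thus for each $r>0$ the map $\theta_0\mapsto\theta$ fixes the poles and the equator, is odd about them, and has positive derivative. It is a diffeomorphism of the sphere, so the method of characteristics yields a smooth $f$ on all of $r>0$. Finally, $|f_\theta|=|K|\le a$, and (A.1) with $P+p\ge a^2$ bounds $f_r$. These are the properties used in section 2.
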